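\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{example}[subsection]{Example}
\newtheorem{definition}[subsection]{Definition}

\newcommand{\field}{\mathbb{F}}
\newcommand{\syp}[2]{\mathrm{Sp}_{#1}(\field_{#2})}
\newcommand{\orth}[2]{\mathrm{O}_{#1}(\field_{#2})}
\newcommand{\V}{\mathcal{V}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\frob}{\mathcal{F}}
\newcommand{\xx}{\mathfrak{x}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ov}{\overline}

\title[Purely inseparable presentations]{Purely inseparable presentations for the invariants of finite orthogonal and symplectic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

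\begin{document}

\begin{abstract}
For $q$ even, the invariants of the defining representation of $\orth{2m+1}{q}$ are known to form a complete intersection with $m-1$ relations. We construct new generators, in the same degrees, for which each of the first $\min(m,q)-1$ relations just extracts a purely inseparable root. For $m\leq q$ the ring is therefore purely inseparable over a polynomial algebra, and the orbit space is homeomorphic to affine space. We show that the bound $m\leq q$ is exact. The same results hold for the symplectic groups in every characteristic.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A central task of modular invariant theory is to describe the invariants of a finite linear group and to measure how far they are from forming a polynomial algebra; see \cite{Benson} for background. The finite classical groups are a standard test. Dickson \cite{Dickson} proved that the general linear groups have polynomial invariants. For the symplectic, unitary and orthogonal groups this happens only in small dimensions \cite{KM}, and what one finds instead is a complete intersection. This was shown by Carlisle and Kropholler for the symplectic groups (see \cite[\S 8.3]{Benson}), by Chu and Jow \cite{CJ} for the unitary groups, by Kropholler, Mohseni Rajaei and Segal \cite{KMS} for the orthogonal groups over $\field_2$, and by Campbell, Shank and Wehlau \cite{CSWplus} for the orthogonal groups of plus type in odd characteristic.

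Our starting point is the main theorem of Campbell, Shank and Wehlau in \cite{CSW}. Let $q>2$ be even, let $\xi_0$ be the quadratic form defining $\orth{2m+1}{q}$, and let $\xi_k$ be the associated invariant of degree $q^k+1$. They prove that the invariant ring is a complete intersection on $\xi_0,\ldots,\xi_{2m-1}$ and further invariants $e_1,\ldots,e_m$. It is free of rank $\prod_{i=1}^{m-1}(q^i/2)$ over the algebra generated by $\HH=\{\xi_0,\ldots,\xi_m,e_1,\ldots,e_m\}$. Their $i^{\rm th}$ relation expresses $\xi_{2m-i}^{q^i/2}$ as a polynomial in the generators, but $\xi_{2m-i}$ and its successors occur in that polynomial.

In this paper we show that, for every even $q$, the $e_j$ can be chosen so that for $1\leq i<\min(m,q)$ the $i^{\rm th}$ relation reads
$$\xi_{2m-i}^{q^i/2}=h_{i0}^{q^i/2}+h_{i1}^{q^i/2}e_1+\cdots+h_{im}^{q^i/2}e_m
\quad\text{with } h_{ij}\in\field_q[\xi_1,\ldots,\xi_{2m-i-1}].$$
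If $1<m\leq q$, these are all of the relations, and $f^{q^{m-1}/2}$ lies in the polynomial algebra $\field_q[\HH]$ for every invariant $f$. In particular, the $2m+1$ elements of $\HH$ separate the orbits over the algebraic closure. If $m>q$, the ring is purely inseparable over a complete intersection with only $m-q$ relations, whose singular locus has codimension $q+1$. We prove that no purely inseparable change removes any of these singular points. Consequently $2m+1$ invariants can separate the orbits if and only if $m\leq q$. We prove the same statements for $\syp{2m}{q}$, for all $q$. The presentations in \cite{Benson}, \cite{KMS} and \cite{CSW} are not assumed.

Several of the ideas have earlier sources. Our symplectic relations start from those of Carlisle and Kropholler. The construction of the $e_j$ as square roots of corrected Dickson invariants is taken from \cite{CSW}, although we find the correction differently. Singh \cite{Singh} used a symplectic relation to place $\xi_{2m-1}$ in the Frobenius closure of $\langle\xi_1,\ldots,\xi_{2m-2}\rangle$ when $q\geq 4m-4$. Dufresne \cite[Example 3.1]{Dufresne} and Reimers \cite{Reimers} changed generators to make the single relation of certain four-dimensional invariant rings purely inseparable. Dufresne and Jeffries \cite{DJ} proved that if $\dim V$ invariants separate the orbits on $V$, then every point stabiliser is generated by reflections, and they conjectured the converse. The obstruction we find for $m>q$ is of another kind: it occurs at points whose stabilisers are generated by transvections.

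Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:dickson} contains the computation with Dickson invariants from which the bound $m\leq q$ arises. Section~\ref{sec:symp} derives the symplectic relations in the form we need, and Section~\ref{sec:stab} studies the invariants near certain special points. In Section~\ref{sec:rel} we use this local information to simplify the relations. Section~\ref{sec:orth} constructs the orthogonal invariants. The main theorem (Theorem~\ref{main}) is proved in Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

Let $q$ be any prime power and let $\field$ be the algebraic closure of $\field_q$. Let $V=\field_q^{2m}$, with coordinate ring $S=S_m=\field_q[x_1,\ldots,x_m,y_1,\ldots,y_m]$ and alternating form $B(v,w)=\sum_j\bigl(x_j(v)y_j(w)-x_j(w)y_j(v)\bigr)$. The isometry group $G=\syp{2m}{q}$ has order $q^{m^2}\prod_{j=1}^m(q^{2j}-1)$. A bar denotes extension of scalars to $\field$, and $\frob:\ov V\to\ov V$ raises each coordinate to the power $q$. For $k>0$ we have the invariants
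$$\xi_k:=B(v,\frob^kv)=\sum_{j=1}^m\bigl(x_jy_j^{q^k}-x_j^{q^k}y_j\bigr).$$
For $v\in\ov V$, the span $E(v)$ of $v,\frob v,\frob^2v,\ldots$ is the smallest subspace defined over $\field_q$ which contains $v$. Let $\Sigma_s\subseteq\ov V$ be the union of the spaces $\ov W^{\perp}$, where $W\subset V$ is totally isotropic of dimension $s$. It is empty for $s>m$. For $s\leq m$, Witt's theorem \cite[Theorem 7.4]{Taylor} gives $\Sigma_s=G\cdot\V(x_1,\ldots,x_s)$, where $\V$ denotes the zero set in $\ov V$.

For $q$ even, $\orth{2m+1}{q}$ is the group of linear automorphisms of $S[z]$ fixing $\xi_0:=z^2+\sum_jx_jy_j$. It preserves $S$, and restriction to $S$ is an isomorphism onto $G$ \cite[Theorem 11.9]{Taylor}. We identify the two groups and treat two cases together:
\begin{center}
\begin{tabular}{llll}
symplectic case: & $S'=S$, & $n=2m$, & $\nu=1$;\\
orthogonal case ($q$ even): & $S'=S[z]$, & $n=2m+1$, & $\nu=2$.
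\end{tabular}
\end{center}
Write $V'$ for the representation with coordinate ring $S'$, and $\Sigma'_s$ for the preimage of $\Sigma_s$ in $\ov{V'}$. \emph{In the symplectic case, $\xi_0$ is to be omitted from all lists.} A \emph{separating set} is a set of invariants, with coefficients in $\field$ and not necessarily homogeneous, which distinguishes the orbits on $\ov{V'}$. Any generating set of $S'^G$ is separating.

If $Q$ is a power of $q$ and $I$ is an ideal, then $I^{[Q]}$ is the ideal generated by the $Q^{\rm th}$ powers of the elements of $I$. We use two standard facts.

(P1) Let $A$ be a $k\times l$ matrix, $k\leq l$, over a Cohen-Macaulay ring $\Lambda$. Suppose its maximal minors generate a proper ideal $J$ of height at least $l-k+1$. Then every associated prime of $\Lambda/J$, and of the cokernel of $A:\Lambda^l\to\Lambda^k$, has height $l-k+1$. This follows from the exactness of the Eagon--Northcott and Buchsbaum--Rim complexes \cite[Theorem A2.10]{Eisenbud}.

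(P2) Let $\widehat S$ be the completion of $\ov S$ at $v\in\ov V$. The completion of $\ov S^G$ at the image of $v$ is $\widehat S^{G_v}$, where $G_v$ is the stabiliser. This holds because taking invariants commutes with flat base change.

\section{Dickson Invariants}\label{sec:dickson}

Define the Dickson invariants $d_{j,s}$, of degree $q^s-q^{s-j}$, by
$$\Delta_s(X):=\prod_{\ell\in\field_qx_1+\cdots+\field_qx_s}(X-\ell)=\sum_{j=0}^sd_{j,s}X^{q^{s-j}},$$
and put $d_{j,s}=0$ for $j>s$. The corresponding product over all linear forms in $S_m$ is written $\Delta(X)=\sum_jd_jX^{q^{2m-j}}$. The determinant $L:=\det(v,\frob v,\ldots,\frob^{2m-1}v)$ is a product of pairwise non-proportional linear forms, and $d_{2m}=\pm L^{q-1}$. With $N_s:=\Delta_{s-1}(x_s)$ we have
\begin{equation}\label{recursion}
d_{j,s}=d_{j,s-1}^q-N_s^{q-1}d_{j-1,s-1}.
\end{equation}
For these facts see \cite[\S 8.1]{Benson} or \cite{Wilkerson}.

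\begin{lemma}\label{dickson}
Let $s\geq2$, $Q=q^{s-1}$ and $\xx=\langle x_1,\ldots,x_s\rangle$.\\
(a) If $s\leq q$, then $d_{j,s}\in\xx^{[Q]}$ for all $j\geq2$.\\
(b) If $s=q+1$, then $d_{j,s}\in\xx^{[Q]}$ for all $j\geq 3$, and
$d_{2,s}\equiv\pm(x_1\cdots x_s)^{Q-Q/q}$ modulo $\xx^{[Q]}$.
\end{lemma}

\begin{proof}
By Equation~\ref{recursion}, a non-zero exponent of $x_s$ in $d_{j,s}$ is a sum of $q-1$ powers of $q$. If it is less than $Q$, it is therefore at most $(q-1)q^{s-2}$. By symmetry this holds for every variable. So a monomial of $d_{j,s}$ outside $\xx^{[Q]}$ has degree at most $s(q-1)q^{s-2}$. For $j\geq2$ we have $\deg d_{j,s}\geq(q+1)(q-1)q^{s-2}$, with equality only for $j=2$. This proves everything except that, in (b), the coefficient of $(x_1\cdots x_s)^{Q-Q/q}$ in $d_{2,s}$ is $\pm1$.

There is only one way to write $(q-1)q^a$ as a sum of $q-1$ powers of $q$. Hence the coefficient of $x_k^{(q-1)q^{k-2}}$ in $N_k^{q-1}$ is $d_{1,k-1}^{q-1}$. It follows that the coefficient of $x_{q+1}^{(q-1)q^{q-1}}$ in $d_{2,q+1}$ is $-d_{1,q}^q$, and that the coefficient of $x_q^{(q-1)q^{q-2}}$ in $d_{1,q}$ is $-d_{1,q-1}^{q-1}$. It remains to prove the case $k=q-1$ of the following claim: for $1\leq k<q$, the coefficient of $(x_1\cdots x_k)^{(q-1)q^{k-1}}$ in $d_{1,k}^k$ is $(-1)^k$.

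For $k=1$ we have $d_{1,1}=-x_1^{q-1}$. Let $k>1$. For $1\leq a\leq k$, the polynomial $N_k^{a(q-1)}=(N_k^q)^{a-1}N_k^{q-a}$ is a product of $q-1$ factors in which all exponents of $x_k$ are powers of $q$. Its coefficient of $x_k^{(q-1)q^{k-1}}$ is thus $d_{1,k-1}^{q(a-1)}$. So the coefficient of this power of $x_k$ in $d_{1,k}^k=(d_{1,k-1}^q-N_k^{q-1})^k$ is
$$d_{1,k-1}^{q(k-1)}\sum_{a=1}^k(-1)^a\binom ka=-\bigl(d_{1,k-1}^{k-1}\bigr)^q,$$
and the claim follows by induction.
\end{proof}

\section{Symplectic Invariants}\label{sec:symp}

Let $R=\field_q[\xi_1,\xi_2,\ldots]$ be the polynomial algebra on symbols $\xi_k$ of degree $q^k+1$. Put $R_k=\field_q[\xi_1,\ldots,\xi_k]$, and let $\Phi_m:R\to S_m$ be the evaluation map. Let $M$ be the free $R$-module on $v_0,v_1,\ldots$, with $\deg v_a=q^a$, and let $M[a,b]$ be the span of $v_a,\ldots,v_b$. Define an alternating form and an additive map on $M$ by
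$$B(v_a,v_b)=\xi_{b-a}^{q^a}\quad(a<b),\qquad \frob\Bigl(\sum f_av_a\Bigr)=\sum f_a^qv_{a+1}.$$
Then $B(\frob w,\frob w')=B(w,w')^q$. Each $v\in\ov V$ gives a specialisation $\xi_k\mapsto\xi_k(v)$, $v_a\mapsto\frob^av$ which respects $B$ and $\frob$. We keep the same notation after inverting elements of $R$.

Let $u_r\in R_{2r-1}$ be the Pfaffian of $B$ on $M[0,2r-1]$, with $u_0=1$. The only pairing of $\{0,\ldots,2r-1\}$ with all differences at least $r$ pairs $a$ with $a+r$. Therefore
\begin{equation}\label{pfaffian}
u_r\equiv\pm\xi_r^{1+q+\cdots+q^{r-1}}\mod\langle\xi_1,\ldots,\xi_{r-1}\rangle.
\end{equation}
Comparing this for $r-1$ and $r$ shows that $u_{r-1}$ and $u_r$ are coprime. There is a unique element
$$D_r=\sum_{l=0}^{2r}c_{l,r}v_l,\qquad c_{2r,r}=1,\quad c_{l,r}\in R_{2r}[u_r^{-1}],$$
orthogonal to $M[0,2r-1]$. Being orthogonal to itself, it is orthogonal to $M[0,2r]$. For $k>0$, define
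$$\rho_{r,k}:=B(D_r,v_{2r+k})=\sum_lc_{l,r}\xi_{2r+k-l}^{q^l},\qquad
\sigma_{r,k}:=B(v_0,\frob^kD_r)=\sum_lc_{l,r}^{q^k}\xi_{k+l}.$$

\begin{lemma}\label{kernel}
(a) $\Phi_r$ is injective on $R_{2r}$. In $S_r$ we have $\Phi_r(u_r)=\pm L$ and $\Phi_r(c_{l,r})=d_{2r-l}$. Moreover $c_{0,r}=\pm u_r^{q-1}$.\\
(b) The kernel $I_{r,s}$ of $\Phi_r$ on $R_{2r+s}[u_r^{-1}]$ is generated by $\rho_{r,1},\ldots,\rho_{r,s}$, and also by $\sigma_{r,1},\ldots,\sigma_{r,s}$.
\end{lemma}

\begin{proof}
The Gram determinant $\Phi_r(u_r)^2$ equals $L^2$. Since $\sum_ld_{2r-l}\frob^lv=0$, the $d_{2r-l}$ solve the linear system which defines the $c_{l,r}$. They are algebraically independent, so $\Phi_r$ is injective on $R_{2r}$, and (a) follows. As $D_r$ specialises to zero, $\Phi_r$ kills $\rho_{r,k}$ and $\sigma_{r,k}$. Each of these is a unit times $\xi_{2r+k}$ plus an element of $R_{2r+k-1}[u_r^{-1}]$, which gives (b).
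\end{proof}

We also write $I_{r,s}$ for the extension of this ideal to a larger ring.

\begin{lemma}\label{variety}
Let $m=r+s$ with $s>0$, and let $v\in\ov V$ satisfy $u_r(v)\neq0$. Then $I_{r,s}$ vanishes at $v$ if and only if $v\in\Sigma_s$.
\end{lemma}

\begin{proof}
On $\V(x_1,\ldots,x_s)$, each $\xi_k$ restricts to $\Phi_r(\xi_k)$ in the last $r$ pairs of variables. This proves one direction. Conversely, suppose $I_{r,s}$ vanishes at $v$. Specialise at $v$ and write $w_a\in\ov V$ for the image of $\frob^aD_r$. The value of $B(w_a,v_b)$ is $-\sigma_{r,a-b}^{q^b}$ for $b<a$, zero for $a\leq b\leq a+2r$, and $\rho_{r,b-a-2r}^{q^a}$ for $b>a+2r$.

Suppose that, for some $\tau\geq s$, the ideal $I_{r,\tau}$ vanishes at $v$ but $\rho_{r,\tau+1}$ does not. Then $w_0,\ldots,w_\tau$ are orthogonal to $v_0,\ldots,v_{2r+\tau}$, and so to one another. They are linearly independent, because the matrix $\bigl(B(w_a,v_{2r+\tau+1+b})\bigr)_{0\leq a,b\leq\tau}$ is triangular with non-zero diagonal. They therefore span a totally isotropic space of dimension $\tau+1>s$ inside the non-degenerate space $\{v_0,\ldots,v_{2r-1}\}^\perp$ of dimension $2s$. This is impossible.

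Hence every $w_a$ lies in the radical of $E(v)$, and $B$ has rank $2r$ on $E(v)$. Write $E(v)=\ov E_0\perp\ov E_1$, with $E_0\subset V$ non-degenerate of dimension $2r$ and $E_1\subset V$ totally isotropic. Extend $E_1$ to a maximal totally isotropic subspace $W$ of $E_0^\perp$. Then $\dim W=s$ and $v\in\ov W^\perp$.
\end{proof}

The coefficients $P_{l,m}$ in the next lemma play the role of the polynomials of Carlisle and Kropholler in \cite[Proposition 8.3.7]{Benson}.

\begin{lemma}\label{lattice}
There are homogeneous elements $T_m=v_{2m}+\sum_{l=0}^{m-1}P_{l,m}v_l$ for $m\geq 0$, with $P_{l,m}\in R_{2m-1}$, such that\\
(a) $T_m,\frob T_{m-1},\ldots,\frob^mT_0$ are pairwise orthogonal;\\
(b) the matrix $\bigl(B(v_l,\frob^jT_{m-j})\bigr)$, with $0\leq l<m$ and $1\leq j\leq m$, has determinant $\pm u_m$;\\
(c) $D_m=\sum_{j=0}^mc_{2m-j,m}\frob^jT_{m-j}$.
\end{lemma}

\begin{proof}
Take $T_0=v_0$ and suppose $T_0,\ldots,T_{m-1}$ have been found. The span $\Pi$ of the $\frob^jT_{m-j}$ with $1\leq j\leq m$ is totally isotropic. Together with $v_0,\ldots,v_{m-1}$, these elements form a basis of $M[0,2m-1]$ which is unitriangular with respect to the $v_a$. Computing the Pfaffian in this basis gives (b). By (b), the condition $T_m\perp\Pi$ has a unique solution over the field of fractions. This solution is homogeneous, with coefficients in $R_{2m-1}[u_m^{-1}]$.

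Put $\rho=\rho_{m-1,1}=B(D_{m-1},\frob D_{m-1})$ and $T':=\frob^2D_{m-1}+\rho^{q-1}D_{m-1}$. Then $T'$ is orthogonal to $M[2,2m-2]$, which contains $\frob^jT_{m-j}$ for $j\geq2$. Also $B(T',\frob D_{m-1})=-\rho^q+\rho^q=0$. By (c) for $m-1$, we get $T'\perp\Pi$. Subtracting multiples of the $\frob^jT_{m-j}$ to clear the coefficients of $v_m,\ldots,v_{2m-1}$ turns $T'$ into $T_m$. So the $P_{l,m}$ also lie in $R_{2m-1}[u_{m-1}^{-1}]$. Since $u_{m-1}$ and $u_m$ are coprime, they lie in $R_{2m-1}$.

Finally, the difference of the two sides of (c) lies in $M[0,m-1]$ and is orthogonal to $\Pi$. By (b) it is zero.
\end{proof}

For $0\leq k<m$ and $0\leq j\leq m$, define
\begin{equation}\label{entries}
a_{kj}=a_{kj}^{(m)}:=B(v_k,\frob^jT_{m-j})=\xi_{2m-k-j}^{q^k}+\sum_{l=j}^{m-1}P_{l-j,m-j}^{q^j}B(v_k,v_l).
\end{equation}
Note that $a_{kj}^{(m)}=\bigl(a_{k-1,j-1}^{(m-1)}\bigr)^q$ for $k,j>0$. Part (c) of the lemma gives the following identities in $S_m$, for $0\leq k,l<m$:
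\begin{equation}\label{basic}
\sum_{j=0}^ma_{kj}d_j=0,\qquad d_{2m-l}=\sum_{j=0}^lP_{l-j,m-j}^{q^j}d_j.
\end{equation}

\begin{definition}
A matrix $(\alpha_{kj})$ over $R_{2m-1}$, with $1\leq k<m$ and $0\leq j\leq m$, is \emph{$\nu$-admissible} if each $\alpha_{kj}$ is homogeneous and
$$\alpha_{kj}\equiv\xi_{2m-k-j}^{q^k/\nu}\mod\langle\xi_1,\ldots,\xi_{2m-k-j-1}\rangle.$$
For $1\leq i<m$, we write $A_i$ for the $(m-i)\times m$ submatrix given by $k\geq i$ and $j\geq1$, and $J_i$ for the ideal generated by its maximal minors.
\end{definition}

In Equation~\ref{entries} we have $|k-l|<2m-k-j$. Hence $(a_{kj})_{k\geq1}$ is $1$-admissible.

\begin{lemma}\label{height}
Let $\Lambda$ be a finitely generated, positively graded Cohen-Macaulay algebra over a field. Suppose a graded homomorphism $R_{2m-1}\to\Lambda$ takes $\xi_1,\ldots,\xi_m$ to part of a homogeneous system of parameters. Put $r=m-i-1$. Then, for any admissible matrix, every associated prime of $\Lambda/J_i\Lambda$ or of the cokernel of $A_i$ over $\Lambda$ has height $i+1$ and does not contain $u_r$.
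\end{lemma}

\begin{proof}
For $r<k\leq m$, consider the $r+1$ consecutive columns of $A_i$ beginning with column $m+1-k$. Modulo $\langle\xi_1,\ldots,\xi_{k-1}\rangle$, this square matrix has powers of $\xi_k$ on the antidiagonal and zeros below it. So $\xi_1,\ldots,\xi_m$ lie in the radical of $J_i+\langle\xi_1,\ldots,\xi_r\rangle$. If $r>0$, Equation~\ref{pfaffian} shows that they also lie in the radical of $J_i+\langle u_r,\xi_1,\ldots,\xi_{r-1}\rangle$. A homogeneous element of positive degree lowers dimension by at most one. Therefore $J_i\Lambda$ has height at least $m-r=i+1$ and, for $r>0$, $J_i\Lambda+u_r\Lambda$ has height at least $i+2$. Now apply (P1).
\end{proof}

\begin{lemma}\label{presentation}
Let $e_0=1$ and let $e_1,\ldots,e_m\in S'^G$ be homogeneous, with $\deg e_j=(q^{2m}-q^{2m-j})/\nu$ and $e_j^\nu\equiv d_j$ modulo $\langle\xi_0,\ldots,\xi_{2m-1}\rangle$. Suppose that $\sum_j\alpha_{kj}e_j=0$ for $1\leq k<m$, where $(\alpha_{kj})$ is $\nu$-admissible. Then $S'^G$ is the complete intersection generated by $\xi_0,\ldots,\xi_{2m-1},e_1,\ldots,e_m$ subject to these relations. Furthermore, $\HH=\{\xi_0,\ldots,\xi_m,e_1,\ldots,e_m\}$ is a homogeneous system of parameters, and the monomial factors of $\prod_{k=1}^{m-1}\xi_{2m-k}^{q^k/\nu-1}$ form a basis of $S'^G$ over $\field_q[\HH]$.
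\end{lemma}

\begin{proof}
By Lemma~\ref{variety} with $r=0$, a common zero of $\HH$ lies in $\Sigma'_m$. At such a point all $\xi_k$ vanish, and hence so do $d_1,\ldots,d_m$. On $\Sigma_m$ the polynomial $\Delta(X)$ is a $q^m$-th power, so $d_j$ also vanishes for $j>m$. Thus the point is the origin, and $\HH$ is a system of parameters.

Let $\Lambda$ be the quotient of $\field_q[\xi_0,\ldots,\xi_{2m-1},E_1,\ldots,E_m]$ by the elements $\sum_j\alpha_{kj}E_j$, where $E_0=1$. Use a weighted reverse lexicographic order whose smallest variables are $\xi_1<\cdots<\xi_{2m-1}$. The lead monomials of the relations are the pairwise coprime $\xi_{2m-k}^{q^k/\nu}$. So $\Lambda$ is a complete intersection of dimension $n$, and it is free on the stated monomials over $\field_q[\xi_0,\ldots,\xi_m,E_1,\ldots,E_m]$.

For $m>1$, the Jacobian of the relations with respect to $E_1,\ldots,E_m$ is $A_1$, and $J_1\Lambda$ has height two by Lemma~\ref{height}. By Serre's criterion $\Lambda$ is normal, and being connected graded it is a domain. (For $m=1$ it is a polynomial algebra.) The map $\Lambda\to S'^G$ is finite, and so injective by dimension. Both fields of fractions have degree
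$$\frac{1}{|G|}\prod_{f\in\HH}\deg f=\prod_{k=1}^{m-1}\frac{q^k}{\nu}$$
over $\field_q(\HH)$. They therefore coincide, and normality gives $\Lambda=S'^G$.
\end{proof}

Taking $e_j=d_j$ and $\alpha_{kj}=a_{kj}$ recovers the theorem of Carlisle and Kropholler. In particular, $S^G$ is Cohen-Macaulay and is generated by $\xi_1,\ldots,\xi_{2m-1},d_1,\ldots,d_m$, with all relations in degrees greater than $q^{2m}$.

\section{Point Stabilisers}\label{sec:stab}

In this section $2\leq s\leq m$, $r=m-s$ and $Q=q^{s-1}$. Call $v\in\V(x_1,\ldots,x_s)$ \emph{general} if its other $2m-s$ coordinates are linearly independent over $\field_q$. The general points are dense in $\V(x_1,\ldots,x_s)$. Fix one. Then $u_r(v)\neq0$ and $E(v)=\V(x_1,\ldots,x_s)$. An element $g\in G_v$ fixes $E(v)$ pointwise, so $(g-1)\ov V\subseteq E(v)^\perp$. Thus $g$ adds $\field_q$-linear combinations of $x_1,\ldots,x_s$ to $y_1,\ldots,y_s$ and fixes all other variables.

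Let $\OO=\widehat S^{G_v}$ be as in (P2). This ring contains the variables other than $y_1,\ldots,y_s$. It also contains $\Delta_s(y_1),\ldots,\Delta_s(y_s)$ and the elements
$$\zeta_k:=\sum_{j=1}^s\bigl(x_jy_j^{q^k}-x_j^{q^k}y_j\bigr)\qquad(k\geq0).$$
Let $\xx$ be the ideal of $\OO$ generated by $x_1,\ldots,x_s$. Since $\OO$ is Cohen-Macaulay and $\widehat S$ is finite over $\OO$, these generators form a regular sequence. Put $[a,c]:=\sum_{j=1}^s(x_j^{q^a}y_j^{q^c}-x_j^{q^c}y_j^{q^a})$, so that $[a,c]=-[c,a]=\zeta_{c-a}^{q^a}$ for $a\leq c$. As $\Delta_s(x_j)=0$ for $j\leq s$, we have, for all $b\geq0$,
\begin{equation}\label{local}
\zeta_{b+1}^Q+d_{1,s}^{q^b}\zeta_b^Q+\sum_{k=2}^sd_{k,s}^{q^b}\,[s-1,s-k+b]=\sum_{j=1}^sx_j^Q\Delta_s(y_j)^{q^b}\in\xx^{[Q]}.
\end{equation}

\begin{lemma}\label{good}
If $s\leq q$, then $I_{r,s}^{[Q]}\OO=\xx^{[Q]}$, and this ideal contains $d_{2m-l}$ for $0\leq l\leq s-2$.
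\end{lemma}

\begin{proof}
Grouping the factors of $\Delta(X)$ by cosets of the span of $x_1,\ldots,x_s$ gives $\Delta(X)=\sum_a\gamma_a\Delta_s(X)^{q^a}$ with $\gamma_a\in\OO$. So for $l\leq s-2$, the coefficient $d_{2m-l}$ of $X^{q^l}$ is an $\OO$-linear combination of $d_{2,s},\ldots,d_{s,s}$. By Lemma~\ref{dickson} it lies in $\xx^{[Q]}$.

Equation~\ref{local}, Lemma~\ref{dickson} and induction from $\zeta_0=0$ give $\zeta_k^Q\in\xx^{[Q]}$ for all $k$. Now $\xi_k-\zeta_k$ is $\Phi_r(\xi_k)$ in the last $r$ pairs of variables, and $\Phi_r$ kills $\sigma_{r,k}$. So $\sigma_{r,k}$ lies in the ideal of $\OO$ generated by the $\zeta_j$. Hence we can write
$$\sigma_{r,k}^Q=\sum_{j=1}^sh'_{kj}x_j^Q\quad\text{and}\quad\sigma_{r,k}=\sum_{j=1}^sh_{kj}x_j\qquad(1\leq k\leq s)$$
with $h'_{kj}\in\OO$ and $h_{kj}\in\widehat S$. It suffices to show that the matrix $(h'_{kj}(v))$ is invertible. The $x_j^Q$ form a regular sequence in $\widehat S$, so $h'_{kj}(v)=h_{kj}(v)^Q$. Moreover
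$$h_{kj}(v)=\frac{\partial\sigma_{r,k}}{\partial x_j}(v)=\eta_j^{q^k},\qquad\text{where }\eta_j:=\sum_lc_{l,r}(v)\,y_j(v)^{q^l}.$$
By Lemma~\ref{kernel}, the kernel of the $\field_q$-linear map $X\mapsto\sum_lc_{l,r}(v)X^{q^l}$ is spanned by the $x_j(v)$ and $y_j(v)$ with $j>s$. Since $v$ is general, $\eta_1,\ldots,\eta_s$ are linearly independent over $\field_q$. Therefore $\det(\eta_j^{q^k})\neq0$.
\end{proof}

\begin{lemma}\label{bad}
If $s=q+1$, then $\zeta_1\in\xx\widehat S$, but $\zeta_1^{q^a}\notin\xx^{[q^a]}$ for every $a\geq0$.
\end{lemma}

\begin{proof}
The first statement is clear. Equation~\ref{local} with $b=0$ and Lemma~\ref{dickson}(b) give
$$\zeta_1^{q^{a+1}}\equiv\pm(x_1\cdots x_s)^{q^{a+1}-q^a}\zeta_1^{q^a}\mod\xx^{[q^{a+1}]}$$
for $a=s-2$, and hence for all $a\geq s-2$. Since $x_1,\ldots,x_s$ is a regular sequence, $\zeta_1^{q^{a+1}}\in\xx^{[q^{a+1}]}$ implies $\zeta_1^{q^a}\in\xx^{[q^a]}$ for these $a$. So if the lemma fails, then
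$$\sum_{j=1}^sx_j^{Q/q}\bigl(y_j^q-x_j^{q-1}y_j\bigr)^{Q/q}=\zeta_1^{Q/q}=\sum_{j=1}^sx_j^{Q/q}f_j$$
with $f_j\in\OO$. This forces $f_1\equiv y_1^Q$ modulo $\xx\widehat S$.

Modulo $\xx\widehat S$, no $\xi_k$ involves $y_1$ and every $d_j$ is a $q^s$-th power. These elements generate $\ov S^G$. By continuity, the image of $\OO$ in $\widehat S/\xx\widehat S$ consists of power series in which every exponent of $y_1-y_1(v)$ is divisible by $q^s$. Since $Q=q^{s-1}$, the element $y_1^Q$ is not such a series, a contradiction.
\end{proof}

\section{Relations}\label{sec:rel}

In this section $A_i$ and $J_i$ refer to the matrix $(a_{kj})$. Let $C_i$ be the cokernel of $A_i$ over $R_{2m-1}$. Write $\mathbf 1\in C_i$ for the class of the column $(1,0,\ldots,0)$, and $\mathbf a\in C_i$ for the class of $(a_{i0},\ldots,a_{m-1,0})$. Adding elements of $R_{2m-1}$ to $d_1,\ldots,d_m$ changes the constant terms of the relations but leaves $\mathbf a$ unchanged. Our aim is to find a simple representative for this class.

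\begin{lemma}\label{key}
Let $1\leq i\leq\min(m-1,q)$, and put $s=i+1$, $r=m-s$ and $Q=q^i$.\\
(a) $\V(J_i)=\Sigma_s$.\\
(b) If $i<q$, then $P_{l,m}\in I_{r,s}^{[Q]}R_{2m-1}[u_r^{-1}]$ for $l<i$, and $\mathbf a=(\rho_{r,s+1}/c_{0,r})^Q\,\mathbf 1$ in $C_i[u_r^{-1}]$.
\end{lemma}

\begin{proof}
We fix $r$, work over $R_{2m-1}[u_r^{-1}]$, and use induction on $i$. The element $\frob^iD_r$ lies in, and is orthogonal to, $M[i,2m-s-1]$. Subtracting multiples of the $\frob^jT_{m-j}$ with $j>s$ reduces it to $\sum_{k=i}^{m-1}\lambda_kv_k$, where $\lambda_i=c_{0,r}^Q$ is a unit. By Lemma~\ref{lattice}(a),
$$w_j:=\sum_{k=i}^{m-1}\lambda_ka_{kj}=B(\frob^iD_r,\frob^jT_{m-j}).$$
Hence $w_j=0$ for $j>s$, and
\begin{equation}\label{row}
w_j=\rho_{r,s+1-j}^Q+\sum_{l=j}^{i-1}P_{l-j,m-j}^{q^j}B(\frob^iD_r,v_l)\qquad(0\leq j\leq s).
\end{equation}
For $j\geq1$, the sum is either empty or, by part (b) for $(i-j,m-j)$, lies in $I_{r,s-j}^{[Q]}$. Therefore $w_1,\ldots,w_s$ generate $I_{r,s}^{[Q]}$.

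Replacing the first row of $A_i$ by $(w_1,\ldots,w_m)$ is an invertible row operation. By Lemma~\ref{lattice}(b), the block formed by the other $r$ rows and the last $r$ columns has determinant $\pm u_r^{q^s}$, a unit. So the row vector $(\lambda_k)$ induces an isomorphism
\begin{equation}\label{cyclic}
C_i[u_r^{-1}]\cong R_{2m-1}[u_r^{-1}]/I_{r,s}^{[Q]},\qquad\mathbf 1\mapsto c_{0,r}^Q,\quad\mathbf a\mapsto w_0.
\end{equation}
Comparing Fitting ideals gives $J_i[u_r^{-1}]=I_{r,s}^{[Q]}$.

By Lemma~\ref{height}, each associated prime of $J_i\ov S^G$ has height $s$ and avoids $u_r$. By Lemma~\ref{variety}, its zero set lies in $\Sigma_s/G$, which is irreducible of codimension $s$. Hence $J_i\ov S^G$ is primary, with zero set $\Sigma_s/G$. This proves (a).

Suppose $i<q$. A primary ideal is contracted from the completion at any point of its zero set. So Lemma~\ref{good} gives $d_{2m-l}\in J_i\ov S^G$ for $l<i$. By Equation~\ref{basic}, this says that $\sum_{j=0}^lP_{l-j,m-j}^{q^j}d_j\in J_i\ov S^G$. This element has degree less than $q^{2m}$, and in such degrees $\ov S^G$ agrees with the polynomial algebra on $\xi_1,\ldots,\xi_{2m-1},d_1,\ldots,d_m$. Setting $d_1=\cdots=d_m=0$ there gives $P_{l,m}\in J_i$, which is the first statement of (b). Now Equation~\ref{row} gives $w_0\equiv\rho_{r,s+1}^Q$ modulo $I_{r,s}^{[Q]}$, and the second statement follows from Equation~\ref{cyclic}.
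\end{proof}

For $0\leq i<m$, define
$$R^{(i)}:=\field_q\bigl[\xi_1^{q^i},\ldots,\xi_{2m-i-1}^{q^i}\bigr]=\{h^{q^i}\mid h\in R_{2m-i-1}\}.$$
Then $R_{2m-1}=R^{(0)}\supset R^{(1)}\supset\cdots$. The monomials outside $R^{(i)}$ span an $R^{(i)}$-module $N^{(i)}$, and $R_{2m-1}=R^{(i)}\oplus N^{(i)}$.

\begin{theorem}\label{triangular}
There is a lower unitriangular matrix $U=(U_{jl})_{0\leq j,l\leq m}$ over $R_{2m-1}$, with $U_{jl}$ homogeneous of degree $q^{2m-l}-q^{2m-j}$, such that $(b_{kj}):=(a_{kj})U$ has the following property for $0\leq i<\min(m,q)$:
\begin{itemize}
\item[$(*_i)$] $b_{i0}-\xi_{2m-i}^{q^i}$, and all other entries $b_{kj}$ with $k\geq i$, lie in $R^{(i)}$.
\end{itemize}
\end{theorem}

\begin{proof}
Property $(*_0)$ holds for every such $U$. This settles $m=1$, and we use induction on $m$. Recall that $a_{kj}^{(m)}=(a_{k-1,j-1}^{(m-1)})^q$. Raise the entries of the matrix $U$ for $m-1$ to the power $q$, and apply the result to columns $1,\ldots,m$. By $(*_{i-1})$ for $m-1$, these columns now satisfy $(*_i)$ for all $i<\min(m,q)$. They will not be changed again. Write $A_i'$ for the new version of $A_i$. It has the same image as $A_i$, and its entries lie in $R^{(i)}$.

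We adjust column $0$ in steps. Suppose $1\leq i<\min(m,q)$ and that $(*_0),\ldots,(*_{i-1})$ hold. Put $Q=q^i$ and $r=m-i-1$, and let $\beta$ be the column $(b_{i0}-\xi_{2m-i}^Q,b_{i+1,0},\ldots,b_{m-1,0})$. Its entries lie in $R^{(i-1)}$, and its class in $C_i$ is $\mathbf a-\xi_{2m-i}^Q\mathbf 1$.

Since $A_i'$ is defined over $R^{(i)}$, we have $C_i=C'\oplus C''$ as $R^{(i)}$-modules, where $C'$ and $C''$ are the images of the columns with entries in $R^{(i)}$ and $N^{(i)}$ respectively. We have $\rho_{r,i+2}/c_{0,r}\in\xi_{2m-i}+R_{2m-i-1}[u_r^{-1}]$. So by Lemma~\ref{key}(b), some power of $u_r^Q\in R^{(i)}$ multiplies the class of $\beta$ into $C'$. By Lemma~\ref{height}, $u_r$ is not a zero-divisor on $C_i$. Hence the class of $\beta$ itself lies in $C'$.

This means that $\beta+A_i'\delta$ has entries in $R^{(i)}$ for some $\delta\in R_{2m-1}^m$. Projecting onto $R^{(i-1)}$ along $N^{(i-1)}$ and taking homogeneous components, we may assume that each $\delta_j$ lies in $R^{(i-1)}$ and has degree $q^{2m}-q^{2m-j}$. Add $\delta_j$ times column $j$ to column $0$, for $j=1,\ldots,m$. This achieves $(*_i)$. It preserves $(*_k)$ for $k<i$, because $R^{(i-1)}\subseteq R^{(k)}$.
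\end{proof}

Define $\varepsilon_j\in S^G$ by $(\varepsilon_0,\ldots,\varepsilon_m)^T=U^{-1}(d_0,\ldots,d_m)^T$. Then $\varepsilon_0=1$, each $\varepsilon_j$ is homogeneous of the same degree as $d_j$, and $\varepsilon_j\equiv d_j$ modulo $\langle\xi_1,\ldots,\xi_{2m-1}\rangle$. Equation~\ref{basic} gives
\begin{equation}\label{newrel}
\sum_{j=0}^mb_{kj}\varepsilon_j=0\qquad(1\leq k<m).
\end{equation}
The matrix $(b_{kj})_{k\geq1}$ is $1$-admissible, since $U$ only adds later columns to earlier ones. By $(*_1)$, all of its entries are $q^{\rm th}$ powers in $R_{2m-1}$.

\section{Orthogonal Invariants}\label{sec:orth}

In this section $q$ is even, and $\dd$ denotes the exterior derivative. For $1\leq j\leq m$, let $\mu_j$ be the minor of $(b_{kl})_{k,l\geq1}$ obtained by deleting column $j$. For $m=1$, take $\mu_1=1$. Each $\mu_j$ is a square, and $\sum_{j\geq1}b_{kj}\mu_j=0$ for $k\geq1$. By Lemma~\ref{height} and its proof, the $\mu_j$ have no common factor in $S$, and $\mu_1\neq0$.

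\begin{lemma}\label{roots}
There is a homogeneous $\psi\in\field_q[\xi_0,\ldots,\xi_{2m-1}]$, without constant term, such that $\varepsilon_j+\mu_j\psi=e_j^2$ for some homogeneous $e_j\in S[z]^G$, for $j=1,\ldots,m$.
\end{lemma}

\begin{proof}
Differentiating Equation~\ref{newrel} gives $\sum_{j\geq1}b_{kj}\dd\varepsilon_j=0$. Since the $\mu_j$ have no common factor, $\dd\varepsilon_j=\mu_j\omega$ for a single polynomial $1$-form $\omega$ on $V$, which is homogeneous and $G$-invariant. The invariant forms
$$\dd\xi_k=\sum_{j=1}^m\bigl(y_j^{q^k}\dd x_j+x_j^{q^k}\dd y_j\bigr)\qquad(0\leq k<2m)$$
have determinant $L$. Hence $\omega=\sum_kf_k\,\dd\xi_k$ with invariant $f_k\in L^{-1}S$.

Invariance of a polynomial $1$-form under the transvection $y_1\mapsto y_1+x_1$ implies that its coefficient of $\dd y_1$ is divisible by $x_1$. By Cramer's rule, $f_k$ has no pole along $x_1=0$. Since $G$ is transitive on non-zero linear forms, $f_k\in S^G$. As $\deg f_k<\deg d_1$, we conclude that $f_k\in R_{2m-1}$.

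Let $\partial_0,\ldots,\partial_{2m-1}$ be the derivations of the field of fractions of $S[z]$ with $\partial_kz=0$ and $\partial_k\xi_l=\delta_{kl}$ for $0\leq l<2m$. A derivation is determined by its values on $z,\xi_0,\ldots,\xi_{2m-1}$. So the $\partial_k$ commute and, in characteristic two, $\partial_k^2=0$. Put $h=\varepsilon_1/\mu_1$, so that $\dd h=\omega$ and $\partial_kh=f_k$. Define $\psi$ by
$$h+\psi=(1+\xi_0\partial_0)(1+\xi_1\partial_1)\cdots(1+\xi_{2m-1}\partial_{2m-1})h.$$
Then $\psi$ is a polynomial in $\xi_0,\ldots,\xi_{2m-1}$ without constant term, homogeneous of the same degree as $h$. Since $\partial_k(1+\xi_k\partial_k)=0$, every $\partial_k$ kills $h+\psi$. Therefore $\dd\psi=\omega$ and $\dd(\varepsilon_j+\mu_j\psi)=0$. A polynomial over $\field_q$ with zero derivative is a square, and the square root of an invariant is invariant.
\end{proof}

Put $e_0=1$ and, for $k\geq1$, let $\alpha_{kj}\in R_{2m-1}$ be the square root of $b_{kj}$. The matrix $(\alpha_{kj})$ is $2$-admissible. Equation~\ref{newrel} gives $\sum_jb_{kj}e_j^2=0$, and so
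\begin{equation}\label{orthrel}
\sum_{j=0}^m\alpha_{kj}e_j=0\qquad(1\leq k<m).
\end{equation}

\begin{example}
For $m=2$ and $q>2$, the relation found in \cite{CSW}, in terms of the generators $e_1',e_2'$ used there, is
$$\xi_3^{q/2}=\xi_2^{q/2}e'_1+\xi_1^{q/2}e'_2+u_2^{q/2-1}\xi_1^{q^2/2+1}.$$
The last term involves $\xi_3$, but it can be absorbed into $e_2'$. This leaves a relation of the form $\xi_3^{q/2}=\xi_2^{q/2}e_1+\xi_1^{q/2}e_2$. Theorem~\ref{triangular} carries out such an absorption in $\min(m,q)-1$ relations at once.
\end{example}

\section{Pure Inseparability}\label{sec:main}

We return to treating the two cases together, and begin with the obstruction.

\begin{lemma}\label{obstruction}
Let $\Omega\subseteq\ov{V'}$ be a non-empty $G$-stable open set. Let $\phi:\Omega\to Z$ be a morphism to a smooth irreducible variety of dimension $n$, whose non-empty fibres are the $G$-orbits. Then $\Omega$ does not meet $\Sigma'_{q+1}$.
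\end{lemma}

\begin{proof}
Consider first the symplectic case. If $\Omega$ meets $\Sigma_{q+1}$, it contains a general point $v$ of $\V(x_1,\ldots,x_{q+1})$. We use the notation of Section~\ref{sec:stab}.

The map $\Omega/G\to Z$ is injective and dominant, so the extension of function fields is purely inseparable. Choose $a$ so that the $q^a$-th power of each rational invariant lies in $\field(Z)$. The map $\phi$ has finite fibres, and its source and target are smooth of dimension $n$, so it is flat \cite[Theorem 23.1]{Matsumura}. Hence an element of $\field(Z)$ which is regular at $v$ is regular at $\phi(v)$. Thus $f\mapsto f^{q^a}$ is a local homomorphism from the local ring of $\Omega/G$ at the image of $v$ to the local ring of $Z$ at $\phi(v)$.

Let $\OO_0\subseteq\OO$ be the completion of the latter ring. Then $f^{q^a}\in\OO_0$ for all $f\in\OO$, and $\widehat S$ is faithfully flat over $\OO_0$. Now $\zeta_1^{q^a}$ is a combination of $x_1^{q^a},\ldots,x_{q+1}^{q^a}$ with coefficients in $\widehat S$. By faithful flatness, the coefficients can be taken in $\OO_0$. This contradicts Lemma~\ref{bad}.

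In the orthogonal case, a point of $\ov{V'}$ is determined by its image in $\ov V$ and the value of $\xi_0$. The morphism $\ov V\times\field\to\ov{V'}$ given by $(v,w)\mapsto\bigl(\frob v,(w+\sum_jx_j(v)y_j(v))^{q/2}\bigr)$ takes $(v,w)$ to the point over $\frob v$ with $\xi_0=w^q$. It is therefore bijective and equivariant, where $G$ acts trivially on $w$. Compose it with $\phi$ and apply the argument above at a point $(v,w_0)$ with $v$ general. This gives $\zeta_1^{q^a}\in\xx^{[q^a]}\OO[[w-w_0]]$. Setting $w=w_0$ yields the same contradiction.
\end{proof}

In the orthogonal case, let $e_j$ and $\alpha_{kj}$ be as in Section~\ref{sec:orth}. In the symplectic case, put $e_j=\varepsilon_j$ and $\alpha_{kj}=b_{kj}$. In both cases $\deg e_j=(q^{2m}-q^{2m-j})/\nu$. Put $t=\min(m,q)$ and define
$$\HH:=\{\xi_0,\ldots,\xi_m,e_1,\ldots,e_m\},\qquad A:=\field_q[\xi_0,\ldots,\xi_{2m-t},e_1,\ldots,e_m]\subseteq S'^G.$$

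\begin{theorem}\label{main}
Let $m\geq1$, and let $S'^G$ be either $S[z]^{\orth{2m+1}{q}}$ with $q$ even, or $S^{\syp{2m}{q}}$ with $q$ arbitrary.

\noindent(a) $S'^G$ is the complete intersection generated by $\HH\cup\{\xi_{m+1},\ldots,\xi_{2m-1}\}$ with relations $\sum_{j=0}^m\alpha_{ij}e_j=0$ for $1\leq i<m$. It is free over $\field_q[\HH]$ on the monomial factors of $\prod_{i=1}^{m-1}\xi_{2m-i}^{q^i/\nu-1}$.

\noindent(b) For $i<t$, the $i^{\rm th}$ relation has the form
$$\xi_{2m-i}^{q^i/\nu}+h_{i0}^{q^i/\nu}+\sum_{j=1}^mh_{ij}^{q^i/\nu}e_j=0\qquad\text{with }h_{ij}\in\field_q[\xi_1,\ldots,\xi_{2m-i-1}].$$
The other $m-t$ relations present $A$ as a complete intersection. The extension $A\subseteq S'^G$ is purely inseparable: it is trivial for $m=1$, and for $m>1$ we have $f^{q^{t-1}/\nu}\in A$ for all $f\in S'^G$.

\noindent(c) The variety of $A$ is singular at the image of $v\in\ov{V'}$ if and only if $v\in\Sigma'_{q+1}$.

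\noindent(d) The following are equivalent:
\begin{enumerate}
\item[(i)] $m\leq q$;
\item[(ii)] $S'^G$ is purely inseparable over $\field_q[\HH]$;
\item[(iii)] $S'^G$ is purely inseparable over some polynomial subalgebra;
\item[(iv)] there is a separating set with $n$ elements.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) follows from Lemma~\ref{presentation} and Equations~\ref{newrel} and~\ref{orthrel}.

For (b) we may assume $m>1$. The form of the $i^{\rm th}$ relation is property $(*_i)$ of Theorem~\ref{triangular}. By $(*_{t-1})$, the relations with $i\geq t$ have coefficients in $R_{2m-t}$. They therefore define a complete intersection $A'$ on the generators of $A$. By (a), $S'^G$ is obtained from $A'$ by adjoining $\xi_{2m-t+1},\ldots,\xi_{2m-1}$ in turn, each subject to one monic equation. So $S'^G$ is free over $A'$, and $A'=A$. Put $N=q^{t-1}/\nu$. Raising the $i^{\rm th}$ relation to the power $q^{t-1-i}$ expresses $\xi_{2m-i}^N$ in terms of $\xi_1^N,\ldots,\xi_{2m-i-1}^N$ and the $e_j$. By descending induction on $i$, the $N^{\rm th}$ power of every generator lies in $A$. This proves (b). In particular, $A$ separates the orbits.

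If $m\leq q$, then $A=\field_q[\HH]$ and $\Sigma'_{q+1}$ is empty, so (c) holds. Suppose $m>q$. The Jacobian of the relations of $A$ with respect to $e_1,\ldots,e_m$ is $(\alpha_{ij})_{i\geq q,\,j\geq1}$, which has the same rank as $A_q$ at every point. By Lemma~\ref{key}(a), it has full rank outside $\Sigma'_{q+1}$. Conversely, apply Lemma~\ref{obstruction} with $Z$ the smooth locus of the variety of $A$ and $\Omega$ its preimage. It shows that no point of $\Sigma'_{q+1}$ maps to a smooth point.

For (d), part (b) shows that (i) implies (ii), and (ii) clearly implies (iii). A polynomial subalgebra as in (iii) has $n$ generators, and these separate the orbits, giving (iv). If (iv) holds, Lemma~\ref{obstruction} with $\Omega=\ov{V'}$ and $Z=\field^n$ shows that $\Sigma'_{q+1}$ is empty. Hence $m\leq q$.
\end{proof}

For $m\leq q$, the map $\ov{V'}/G\to\field^n$ given by $\HH$ is thus finite and bijective, and so a homeomorphism. The theorem also gives the least size of a separating set for two other families in this range.

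\begin{cor}\label{others}
Suppose $m\leq q$.\\
(a) For $q$ even, $\mathrm O^{\pm}_{2m}(\field_q)$ has a separating set of size $2m+1$ on its defining representation. If the Witt index is at least two, there is no smaller one.\\
(b) The unitary group $\mathrm U_m(\field_{q^2})$ has a separating set of size $m$ on its defining representation.
\end{cor}

\begin{proof}
Let $\HH$ be the separating set for $\syp{2m}{q}$.

(a) Let $\kappa$ be the quadratic form, with polar form $B$. If $\HH\cup\{\kappa\}$ takes the same values at $v$ and $v'$, then $v'=gv$ for some $g\in\syp{2m}{q}$. Since $\kappa(\frob^av)=\kappa(v)^{q^a}=\kappa(g\frob^av)$ and $g$ preserves $B$, the restriction of $g$ to $E(v)$ preserves $\kappa$. By Witt's theorem it extends to an element of $\mathrm O^\pm_{2m}(\field_q)$. If $W$ is a totally singular plane, then the pointwise stabiliser of $W^\perp$ is the additive group of alternating $2\times2$ matrices. It is non-trivial and contains no reflection. By the theorem of Dufresne and Jeffries quoted in the introduction, $2m$ invariants cannot separate.

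(b) Regard $V$ as $\field_{q^2}^m$, with $B$ the trace of a skew-Hermitian form. Let $\theta\in\syp{2m}{q}$ be multiplication by a scalar $\lambda$ of order $q+1$. The defining representation of the unitary group over $\field$ is the $\lambda$-eigenspace of $\theta$ in $\ov V$. A homogeneous invariant vanishes on this eigenspace unless $q+1$ divides its degree. This leaves $m$ elements of $\HH$: the $\xi_k$ with $k$ odd and the $\varepsilon_j$ with $j$ even. If these agree at two points $v,v'$ of the eigenspace, then $v'=gv$ with $g\in\syp{2m}{q}$. The vectors $\frob^av$ and $g\frob^av$ have the same eigenvalue, so $g$ commutes with $\theta$ on $E(v)$. It therefore preserves the skew-Hermitian form on $E(v)\cap V$, and Witt's theorem applies again.
\end{proof}

\begin{remark}
For every $q$ and every $m\geq2$, the first symplectic relation gives $\xi_{2m-1}^q\in\langle\xi_1,\ldots,\xi_{2m-2}\rangle^{[q]}$ in $S^G$. By part (a) of Theorem~\ref{main}, $\xi_{2m-1}\notin\langle\xi_1,\ldots,\xi_{2m-2}\rangle$. Hence $S^{\syp{2m}{q}}$ is not $F$-pure. Singh \cite{Singh} proved this for $m=2$ and for $q\geq4m-4$.
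\end{remark}

\begin{remark}
By Theorem~\ref{main}, the least size of a separating set is $n$ for $m\leq q$ and $n+1$ for $m=q+1$. For $m\geq q+2$ it lies between $n+1$ and $n+m-q$, and we have not determined its exact value. We also do not claim that the range $m\leq q$ in Corollary~\ref{others} is the largest possible.
\end{remark}

\end{document}
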